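\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\title[Poles of symmetry breaking operators]{Poles of symmetry breaking operators for classical groups of arbitrary rank and signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

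\begin{document}

\begin{abstract}
We determine the poles of the distribution kernels of symmetry breaking operators between minimal principal series, scalar- or vector-valued, for the orthogonal and unitary Gan--Gross--Prasad pairs of all signatures. They are the poles of an explicit product of $L$-factors. For spherical principal series we include the quaternionic groups, and we compute the functional equations and the value on the spherical vector. This gives a closed formula for the archimedean Ichino--Ikeda integral of two spherical functions.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A symmetry breaking operator is a $G'$-equivariant map from a representation of a group $G$ to a representation of a subgroup $G'$. Between principal series such operators are given by distribution kernels which depend meromorphically on the parameters. The residues of the kernels are singular operators, with Juhl's conformally covariant families \cite{Ju} among them. So the first question about such a kernel is where its poles lie.

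For the conformal pair $(O(m+1,1),O(m,1))$ this question was answered by Kobayashi and Speh \cite{KS1,KS2}. Fischmann, {\O}rsted and Somberg \cite{FOS} found Bernstein--Sato identities, the classical tool for locating poles, for its scalar, spinor and differential form kernels. Frahm and Weiske \cite{FW} treated the spherical principal series of the other pairs of real rank one.

In higher rank, Frahm \cite{Fr} constructed meromorphic families of operators for the strongly spherical pairs. To our knowledge, the only family of unbounded rank for which their poles have been determined is $(GL(m+1,\R),GL(m,\R))$. For this pair Ditlevsen and Frahm \cite{DF} found the optimal holomorphic normalization, the functional equations and the value on the spherical vector. They used Bernstein--Sato identities and, for the last result, the Rankin--Selberg integrals of \cite{LLSS,IS}. They asked whether similar results hold for the split and the complex orthogonal groups, and for more general pairs.

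In this paper we solve these three problems for the following pairs, without any restriction on the rank or the signature:
\begin{equation}\label{eq:table}
\begin{array}{ll|ccc}
G & G' & \F & d & d_0\\ \hline
O(p+1,q) & O(p,q) & \R & 1 & 0\\
O(N,\C) & O(N-1,\C) & \C & 2 & 0\\
U(p+1,q) & U(p,q) & \C & 2 & 1\\
Sp(p+1,q) & Sp(p,q) & \HH & 4 & 3\\
O^*(2N) & O^*(2N-2) & \HH & 4 & 1
\end{array}
\end{equation}
Let $n$ be the sum of the real ranks of $G$ and $G'$. We interlace the parameters $\lambda,\nu$ of their spherical principal series into one vector $x=(\lambda_1,\nu_1,\lambda_2,\nu_2,\dots)\in\C^n$. The kernel $K_x$ is a product of powers of $n$ Gram determinants. Put
\begin{equation}\label{eq:L}
 L(x)=\prod_{\substack{k<l\\ k+l\text{ odd}}}\Gamma\Big(\frac{x_k\pm x_l}{2}+\frac d4\Big),
\end{equation}
where $\pm$ always indicates a product over both signs. We prove that $K_x/L(x)$ is entire and that its zero set has codimension at least two. Its value on the spherical vector is an explicit product of reciprocal Gamma functions.

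For the first three pairs we prove the statement on the poles for principal series induced from arbitrary characters $\chi_1,\dots,\chi_n$ of $\F^\times$ and arbitrary irreducible representations of the compact Levi factors, whenever a kernel on the open orbit exists. The normalizing factor is then
\begin{equation}\label{eq:Lchi}
 L(\chi)=\prod_{\substack{k<l\\ k+l\text{ odd}}}L(\tfrac12,\chi_k\chi_l)\,L(\tfrac12,\chi_k\check\chi_l),
\end{equation}
where $\check\chi$ is the (conjugate) dual character. It does not depend on the representations of the compact factors.

Two consequences follow. The first is a product formula for the integral over $G'$ of a spherical function of $G$ times a spherical function of $G'$. This is the archimedean counterpart of the unramified computation of Ichino and Ikeda \cite{II}. The second is the optimal normalization for the general linear groups over $\R$, $\C$ and $\HH$. Thus, for spherical principal series, the poles are now known for every non-trivial family of unbounded rank in the list of Kobayashi and Matsuki \cite{KM}. We do not determine the zeros of codimension two or more, and we do not treat spin covers or the vector-valued quaternionic case.

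The proofs use neither Bernstein--Sato identities nor Whittaker models. Several of the ideas have a history. Combining functional equations with a growth bound is the $p$-adic strategy of Kato, Murase and Sugano \cite{KMS}, see also \cite{Sa}. Continuation by Weyl group symmetry goes back to Jacquet \cite{Ja}. Functional equations are used to find the optimal normalization in \cite{DF}, and open orbit integrals are studied in \cite{LLSS}. The unfolding in Proposition \ref{prop:conv} is familiar from \cite{SV}, and is used for general linear groups in \cite{BLYZ}. Our main new step is the evaluation on the spherical vector. Liouville's theorem shows that the suitably normalized value is a polynomial in $x_1$, and the limit $x_1\to\infty$ identifies it with the value for the next smaller pair.

Section \ref{sec:prelim} introduces the groups, the kernels and the Knapp--Stein operators. Section \ref{sec:main} contains the functional equations (Theorem \ref{thm:FE}), the value on the spherical vector (Theorem \ref{thm:Z}), and the poles in the scalar and the vector-valued case (Theorems \ref{thm:scalar} and \ref{thm:vector}). The applications are in Section \ref{sec:appl}.

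\section{Preliminaries}\label{sec:prelim}

\subsection{The groups}

In each row of \eqref{eq:table}, $G$ is the isometry group $U(V)$ of a non-degenerate form on a right $\F$-vector space $V$ of dimension $N$, with
\[
 \ip{y\alpha}{y'\beta}=\bar\alpha\ip{y}{y'}\beta,\qquad \ip{y'}{y}=\epsilon\overline{\ip{y}{y'}}.
\]
The bar is the identity in the first two rows and the usual conjugation in the others. We have $\epsilon=1$ except in the last row, where $\epsilon=-1$. Furthermore $d=\dim_\R\F$ and $d_0=\dim_\R\{\tau\in\F:\tau+\epsilon\bar\tau=0\}$. We write $\abs{\cdot}$ for the usual absolute value on $\F$.

Put $n=\min(2q,2p+1)$ in the rows with a signature and $n=N-1$ in the others. Unless stated otherwise we assume $n\ge2$. There is an orthogonal basis $o_0,\dots,o_{N-1}$ of $V$ with
\[
 \ip{o_k}{o_k}=(-1)^{\min(k,n)}a,
\]
where $a=1$ in the first four rows and $a=i$ in the last. Let $V_k$ be the span of $o_k,\dots,o_{N-1}$. Then $G'=U(V_1)$ is the stabilizer of $o_0$. Let $\norm{\cdot}$ be the norm of the standard positive Hermitian form for which the $o_k$ are orthonormal. The space $V_n$ is anisotropic, and
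\begin{equation}\label{eq:aniso}
 \abs{\ip{y}{y}}=\norm{y}^2\qquad(y\in V_n).
\end{equation}
The norm-preserving elements of $G\times G'$ form a maximal compact subgroup $\mathbf K$. We put
\[
 \varrho_k=\tfrac d2(N-1-k)+d_0,\qquad \kappa=\tfrac d2(N-n).
\]
The half sums of positive restricted roots of $G$ and $G'$ are $\rho=(\varrho_1,\varrho_3,\dots)$ and $\rho'=(\varrho_2,\varrho_4,\dots)$.

\subsection{Frames and the open orbit}

A \emph{frame} is a tuple $v=(v_1,\dots,v_n)$ such that $v_1,v_3,\dots$ is a basis of a maximal isotropic subspace of $V$, and $v_2,v_4,\dots$ is a basis of a maximal isotropic subspace of $V_1$. We always put $v_0=o_0$. The base frame is
\[
 u_k=o_{k-1}+o_k\qquad(1\le k\le n).
\]
The group $G\times G'$ acts transitively on the manifold $\cF$ of frames. Let $B$ be the group of substitutions $v\mapsto vt$ which replace $v_k$ by $v_kt_k$, $t_k\in\F^\times$, plus a combination of the $v_j$ with $1\le j<k$ and $j\equiv k\bmod 2$. Then $Y=\cF/B$ is the product of the flag manifolds of $G$ and $G'$.

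For $1\le k\le n$ consider the square matrix
\begin{equation}\label{eq:gram}
 \big(\ip{v_j}{v_i}\big),\qquad j=k-1,k-3,\ldots\ge0,\quad i=k,k-2,\ldots\ge1.
\end{equation}
Let $\Delta_k(v)$ be the absolute value of its determinant, in Dieudonn\'e's sense if $\F=\HH$. The function $\Delta_k$ is invariant under the diagonal action of $G'$, and $\Delta_k^2$ is a real polynomial. Moreover $\Delta_k(u)=1$ and $\Delta_k(vt)=\abs{t_1\cdots t_k}\Delta_k(v)$.

Suppose that $v_j=u_j$ for $j<k$ and that $v_k=y\in V_{k-1}$. Expanding the determinants gives
\begin{equation}\label{eq:pivot}
 \Delta_k(v)=\abs{\ip{o_{k-1}}{y}},\qquad
 \Delta_{k+1}(v)=\abs{\ip{y}{u_{k+1}}}\ \text{ if also } v_{k+1}=u_{k+1}.
\end{equation}
For $k=n$, the isotropy of $y$ and \eqref{eq:aniso} show that
\begin{equation}\label{eq:last}
 \Delta_n(v)=\norm{y}/\sqrt2 .
\end{equation}

\begin{lem}\label{lem:orbit}
The set $\cO=\{\Delta_1\cdots\Delta_n\ne0\}\subset Y$ is a single $G'$-orbit, and its complement has measure zero. The stabilizer of the base point is the compact group $S=U(V_{n+1})$. Furthermore, every zero of $\Delta_n$ is a zero of $\Delta_1\cdots\Delta_{n-1}$.
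\end{lem}

\begin{proof}
Suppose that $v_j=u_j$ for $j<k$. The vectors $u_{k-2},u_{k-4},\dots$ span a maximal isotropic subspace of the span of $o_0,\dots,o_{k-2}$ if $k$ is odd, and of $o_1,\dots,o_{k-2}$ if $k$ is even. As $v_k$ is orthogonal to them, a unique combination of them can be added to $v_k$ to achieve $v_k\in V_{k-1}$.

If $\Delta_k(v)\ne0$, then by \eqref{eq:pivot} a unique scaling gives $v_k=o_{k-1}+y$ with $y\in V_k$. Here $\ip yy=\ip{o_k}{o_k}$. By Witt's theorem an element of $U(V_k)$ maps $y$ to $o_k$, and it fixes $u_1,\dots,u_{k-1}$. Induction on $k$ proves transitivity. The uniqueness in each step shows that an element of the stabilizer fixes $o_0,\dots,o_n$. Stopping the induction after $n-1$ steps and using \eqref{eq:last} proves the last claim.

The manifold $Y$ is connected unless $V$ or $V_1$ is a split quadratic space of even dimension. In that case it has two components, which $G'$ interchanges. So $Y\setminus\cO$ is a proper analytic subset of each component.
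\end{proof}

\subsection{Principal series and the kernel}

For $x\in\C^n$ let $I(x)$ be the space of smooth functions on $\cF$ with
\[
 \varphi(vt)=\varphi(v)\prod_k\abs{t_k}^{-x_k-\varrho_k}\qquad(t\in B).
\]
The representation $\pi_x$ of $G\times G'$ on $I(x)$ is the tensor product of the spherical principal series with parameters $\lambda=(x_1,x_3,\dots)$ and $\nu=(x_2,x_4,\dots)$. A continuous $G'$-invariant functional on $I(x)$ is the same as a symmetry breaking operator from the principal series of $G$ with parameter $\lambda$ to that of $G'$ with parameter $-\nu$.

The orbit $\cF_0=\mathbf Ku$ consists of the frames in which $\norm{v_k}^2=2$ and vectors of equal parity are orthogonal for the positive form. Let $dv$ be its invariant probability measure. Restriction to $\cF_0$ identifies all the spaces $I(x)$. The \emph{spherical vector} $\one_x$ equals $1$ on $\cF_0$.

We define the kernel and the functional
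\begin{equation}\label{eq:kernel}
 K_x=\prod_{k=1}^n\Delta_k^{s_k},\qquad A_x(\varphi)=\int_{\cF_0}K_x\,\varphi\,dv,
\end{equation}
with the exponents
\[
 s_k=x_k-x_{k+1}-\tfrac d2\quad(k<n),\qquad s_n=x_n-\varrho_n .
\]
Then $K_x(vt)=K_x(v)\prod_k\abs{t_k}^{x_k-\varrho_k}$, so $A_x$ is $G'$-invariant. By \cite{At} it extends to a meromorphic family of distributions on $\C^n$, with poles on a locally finite union of real affine hyperplanes. We put
\[
 \widetilde A_x=A_x/L(x),\qquad Z(x)=A_x(\one_x).
\]
Let $\Phi_x(g)=\int_{\cF_0}\one_x(g^{-1}v)\,dv$ for $g\in G'$. This is the product of the spherical functions of $G$ and $G'$ with parameters $\lambda$ and $\nu$. Let $C$ be the cone $x_1\ge\dots\ge x_n\ge0$ in $\R^n$.

\begin{prop}\label{prop:conv}
There is a ball $\Omega\subset\R^n$ around $0$ such that \eqref{eq:kernel} converges absolutely for $\re x\in\Omega+C$. For these $x$, a suitable Haar measure on $G'$, and every frame $v$ over $\cO$,
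\begin{equation}\label{eq:orbitint}
 \int_{G'}\varphi(gv)\,dg=K_{-x}(v)\,A_x(\varphi).
\end{equation}
For $\re x\in\Omega$ we have
\begin{equation}\label{eq:unfold}
 \int_{G'}\Phi_x(g)\,dg=Z(x)Z(-x).
\end{equation}
\end{prop}

\begin{proof}
The density $K_0^2\,dv$ on $\cO\cong G'/S$ is invariant, so it defines a Haar measure. The function $K_x\varphi/K_0^2$ on $\cO$ has the value $\varphi(gu)$ at $gu$. This proves \eqref{eq:orbitint} for $v=u$, whenever either side converges absolutely. The general case follows by writing $v=g_0ut$.

Since $K_\varrho=1$, the case $x=\varrho$ gives
\[
 \Phi_x(g)=\int_{G'}\one_x(g^{-1}hu)\,\one_{-x}(hu)\,dh .
\]
For real $x$, Tonelli's theorem now gives \eqref{eq:unfold} in $(0,\infty]$.

In the Cartan decomposition of $G'$, with radial coordinates $H_1\ge H_2\ge\dots\ge0$, the Jacobian is at most a multiple of $e^{2\rho'(H)}$. The standard estimate for spherical functions bounds $\Phi_x$ by a polynomial in $H$ times $e^{-\rho(H)-\rho'(H)+2\abs{x}\abs{H}}$. As $\rho(H)-\rho'(H)=\frac d2\sum_jH_j$, the left side of \eqref{eq:unfold} is finite for small $x$. Hence $Z(x)$ is finite for small real $x$, and Fubini's theorem gives \eqref{eq:unfold} for $\re x\in\Omega$. Finally, adding an element of $C$ to $x$ multiplies $K_x$ by a function which is bounded on $\cF_0$.
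\end{proof}

\subsection{Knapp--Stein operators}\label{sec:KS}

Let $W$ be the group generated by the following reflections of $\C^n$. For $k\le n-2$, the reflection $w_k$ interchanges $x_k$ and $x_{k+2}$, and we put $z_k=\frac12(x_k-x_{k+2})$. For $k=n-1,n$, the reflection $w_k$ changes the sign of $x_k$, and we put $z_k=x_k$. Thus $W$ acts by signed permutations on $\lambda$ and on $\nu$.

The Knapp--Stein operators $T_k:I(x)\to I(w_kx)$ are
\begin{align*}
 T_k\varphi(v)&=\int_\F\varphi(\dots,v_ky+v_{k+2},v_{k+1},v_k,\dots)\,dy&&(k\le n-2),\\
 T_k\varphi(v)&=\int\abs{\ip{v_k}{y}}^{x_k-\varrho_k}\,\varphi(\dots,v_{k-1},y,\dots)\,dy&&(k=n-1,n).
\end{align*}
The second integral is the invariant integral over the lines $y\F\ne v_k\F$ which can replace $v_k\F$ in the flag. For $v=u$ these are the isotropic lines in $V_{k-1}$. If there are only two such lines, the integral is a single term.

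Put $e_k(z)=\Gamma(z+\frac d2)^{-1}$ for $k\le n-2$, and
\[
 e_{n-1}(z)=\Gamma\Big(\frac{z+\kappa+1}{2}\Big)^{-1}\Gamma\Big(\frac{z+\kappa+d_0}{2}\Big)^{-1}.
\]
We use three standard facts, see \cite{KnS,He1,He2,Ko}.

\begin{itemize}
\item[(a)] The integral $T_k$ converges for $\re z_k>0$ and is meromorphic in $z_k$. It is holomorphic and invertible outside a discrete set of values of $z_k$. The same holds for non-spherical principal series.

\item[(b)] For $k<n$ the operator $T_k/\Gamma(z_k)$ is entire, and
\[
 T_k\one_x=b_k\Gamma(z_k)e_k(z_k)\one_{w_kx}
\]
with a constant $b_k>0$. For $k=n-1$ this is the $c$-function with multiplicities $2\kappa$ and $d_0$. Its usual factor $2^{-z}$ is cancelled, because $\abs{\ip{v_k}{y}}=2$ for opposite normalized vectors. We put $\widetilde T_k=T_k/(b_k\Gamma(z_k))$, and we define $c$ by $T_n\one_x=c(x_n)\one_{w_nx}$.

\item[(c)] (Kostant, Helgason) Suppose that no $x_k$, and no $x_k\pm x_l$ with $k<l$ and $k+l$ even, is a negative real number. Suppose also that $x_k\ne0$ for $k\equiv n\bmod2$. Then $\one_x$ generates the $\mathbf K$-finite vectors of $I(x)$ under the enveloping algebra.
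\end{itemize}
The last hypothesis in (c) is needed only if $Y$ has two components. It ensures that the two corresponding summands of $I(x)$ have different infinitesimal characters.

\section{Functional equations and poles}\label{sec:main}

\subsection{Functional equations in the scalar case}

We shall use Riesz's composition formula
\begin{equation}\label{eq:riesz}
 \int_\F\abs{y}^{\alpha-d}\abs{1-y}^{\beta-d}\,dy
 =\pi^{\frac d2}\,\frac{\Gamma(\frac\alpha2)\Gamma(\frac\beta2)\Gamma(\frac{d-\alpha-\beta}2)}
 {\Gamma(\frac{d-\alpha}2)\Gamma(\frac{d-\beta}2)\Gamma(\frac{\alpha+\beta}2)},
\end{equation}
which holds for $\re\alpha>0$, $\re\beta>0$ and $\re(\alpha+\beta)<d$.

\begin{theorem}\label{thm:FE}
As meromorphic families,
\begin{align*}
 \widetilde A_{w_kx}\circ\widetilde T_k&=e_k(-z_k)\,\widetilde A_x\qquad(k<n),\\
 \widetilde A_{w_nx}\circ T_n&=c(x_n)\,\widetilde A_x .
\end{align*}
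\end{theorem}

\begin{proof}
Let $x$ be close to $0$, with $\re z_k>0$. Write $A_{w_kx}$ as an integral over $G'$, interchange it with the integral $T_k$, and apply \eqref{eq:orbitint}. This gives
\begin{equation}\label{eq:J}
 A_{w_kx}(T_k\varphi)=J_k(x)A_x(\varphi),\qquad J_k(x)=(T_kK_{-x})(u).
\end{equation}
The interchange is justified by the absolute convergence of $J_k$, which the following computations show.

Let $k\le n-2$. By \eqref{eq:pivot}, the frame in the integrand has $\Delta_k=\abs y$ and $\Delta_{k+1}=\abs{1-y}$. All other $\Delta_j$ equal $1$. So $J_k$ is the integral \eqref{eq:riesz} with $\alpha=\frac d2-x_k+x_{k+1}$ and $\beta=\frac d2-x_{k+1}+x_{k+2}$. We obtain
\begin{equation}\label{eq:Jk}
 J_k(x)=b_k'\,\Gamma(z_k)\,e_k(-z_k)\,\frac{L(w_kx)}{L(x)}
\end{equation}
with a constant $b_k'$.

Let $k=n-1$ and $z=x_{n-1}$. Almost every isotropic line in $V_{n-2}$ is spanned by a vector $y=u_{n-1}+\xi+u_n\zeta$. Here $\xi$ lies in the orthogonal complement of $u_{n-1},u_n$ in $V_{n-2}$, which is isometric to $V_n$ and has real dimension $2\kappa$. Isotropy means that
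\[
 \ip{u_{n-1}}{y}=-\tfrac12\ip\xi\xi+\tau,\qquad \tau+\epsilon\bar\tau=0,
\]
and the invariant integral is a multiple of $d\xi\,d\tau$. By \eqref{eq:pivot} we have $\Delta_n=1$. The vector $o_{n-2}$ is orthogonal to $u_n$ and satisfies $\abs{\ip{o_{n-2}}{u_{n-1}}}=1$. Hence $\Delta_{n-1}=\abs{1-\xi_1}$ in suitable orthonormal coordinates for $\xi$. Since $\varrho_{n-1}=\kappa+d_0$, the integral $J_{n-1}$ is a constant times
\[
 \iint\big(\tfrac14\norm\xi^4+\abs\tau^2\big)^{\frac{z-\kappa-d_0}2}\,\abs{1-\xi_1}^{x_n-z-\frac d2}\,d\tau\,d\xi .
\]
We integrate over $\tau\in\R^{d_0}$ and then over the $2\kappa-d$ real coordinates of $\xi$ other than $\xi_1$. Up to a constant, the result is
\[
 2^{-z}\,\frac{\Gamma(\frac{\kappa-z}2)}{\Gamma(\frac{\kappa+d_0-z}2)}\,
 \frac{\Gamma(\frac d2-z)}{\Gamma(\kappa-z)}
 \int_\F\abs{\xi_1}^{2z-d}\abs{1-\xi_1}^{x_n-z-\frac d2}\,d\xi_1 .
\]
Formula \eqref{eq:riesz} and the duplication formula for $\Gamma(\kappa-z)$ give \eqref{eq:Jk} for $k=n-1$.

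In both cases we take $\varphi=\one_x$ in \eqref{eq:J}, divide by $\Gamma(z_k)$ and let $x\to0$. As $Z(0)>0$, this shows $b_k'=b_k$.

Finally let $k=n$. By \eqref{eq:last}, the functions $K_{-x}$ and $\one_x$ agree on the frames in the integrand. So $J_n(x)=c(x_n)$. Since $L(w_nx)=L(x)$, the theorem follows by analytic continuation.
\end{proof}

\subsection{The value on the spherical vector}

We introduce the entire function
\begin{equation}\label{eq:E}
 E(x)=\prod_{\substack{k<l\\ k+l\text{ even}}}\Gamma\Big(\frac{x_k\pm x_l+d}{2}\Big)^{-1}
 \prod_{k+n\text{ odd}}e_{n-1}(x_k).
\end{equation}
It satisfies $E(w_kx)/E(x)=e_k(-z_k)/e_k(z_k)$ for $k<n$, and $E(w_nx)=E(x)$.

\begin{lem}\label{lem:entire}
For every $D$ in the enveloping algebra of $G\times G'$, the function
\[
 R_D(x)=\widetilde A_x(\pi_x(D)\one_x)/E(x)
\]
is $W$-invariant and entire.
\end{lem}

\begin{proof}
The invariance follows from Theorem \ref{thm:FE} and (b). After shrinking $\Omega$, the function $1/E$ is holomorphic on the tube over $\Omega+C$. By Proposition \ref{prop:conv} so is $R_D$. Hence $R_D$ is holomorphic on the tube over $W(\Omega+C)$.

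This set is open and star-shaped. Its convex hull is $\R^n$, because $C$ contains $(1,1,0,\dots,0)$. By Bochner's tube theorem \cite[Theorem 2.5.10]{Ho}, $R_D$ is entire.
\end{proof}

\begin{theorem}\label{thm:Z}
For all pairs in \eqref{eq:table},
\begin{equation}\label{eq:Z}
 \int_{\cF_0}K_x\,dv=\frac{L(x)E(x)}{L(\varrho)E(\varrho)} .
\end{equation}
Equivalently, $\widetilde A_x(\one_x)$ is a non-zero constant times $E(x)$.
\end{theorem}

\begin{proof}
Since $Z(\varrho)=1$, it suffices to show that $R=Z/(LE)$ is constant. We use induction on $n$. For $n=1$ we have $Z=1$ by \eqref{eq:last}, and $L=E=1$.

Let $n\ge2$. The pair $(U(V_1),U(V_2))$, with the form multiplied by $-1$, is of the same type as $(G,G')$. It has $N-1$ and $n-1$ in place of $N$ and $n$, the same $\kappa$, and the parameter $x'=(x_2,\dots,x_n)$. We mark the objects attached to it by a prime.

\emph{Step 1: the first minor.} On $\cF_0$, the function $\Delta_1$ is the absolute value of the $o_0$-coordinate of $v_1$. So $\Delta_1^2$ is the squared length of a real $d$-dimensional projection of a uniformly distributed unit vector. The unit vector ranges over a sphere in $\F^{p+1}$ in the rows with a signature.

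For $O(N,\C)$ it ranges over a sphere in $\R^N$, because the real and imaginary parts of $v_1$ form an orthonormal pair in $\R^N$. For $O^*(2N)$ it ranges over a sphere in $\C^N$, because $v_1=y+j\bar y'$ with an orthonormal pair $y,y'$ in $\C^N$. Here we use coordinates in which the matrix of the form is $a$ times the identity.

Thus $\Delta_1\le1$, and $\Delta_1^2$ has the Beta distribution with parameters $(\frac d2,\gamma)$, where
\[
 \gamma=\tfrac{dp}2,\qquad \gamma=\tfrac{N-2}2,\qquad \gamma=N-2
\]
in these three cases. In particular, $\int\Delta_1^s\,dv\sim c_0s^{-\gamma}$ as $s\to+\infty$, with $c_0>0$.

\emph{Step 2: the Gamma factors.} The quotient $L(x)E(x)/(L'(x')E'(x'))$ has the form
\[
 \prod_j\frac{\Gamma(\frac{x_1}2+\alpha_j)}{\Gamma(\frac{x_1}2+\beta_j)},
\]
with $2\lfloor n/2\rfloor$ factors in both the numerator and the denominator. By \eqref{eq:L} and \eqref{eq:E},
\[
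 \sum_j(\beta_j-\alpha_j)=
 \begin{cases}
 \frac{nd}4-d+\kappa+\frac{1+d_0}2,& n\text{ even},\\[2pt]
 \frac{(n-1)d}4,& n\text{ odd}.
 \end{cases}
\]
In every row of \eqref{eq:table} this number equals $\gamma$. By Stirling's formula, the quotient is asymptotic to $(x_1/2)^{-\gamma}$ as $\abs{x_1}\to\infty$, uniformly in $\re x_1\ge0$.

\emph{Step 3: Liouville's theorem.} Fix $x'$ close to $0$. Since $\Delta_1\le1$, Proposition \ref{prop:conv} shows that $Z$ is bounded for $\re x_1\ge0$. By Step 2 we have $R=O(\abs{x_1}^\gamma)$ in this half-plane. By Lemma \ref{lem:entire}, $R$ is entire and even in $x_1$. So $R$ is a polynomial in $x_1$ of degree at most $\gamma$. By analytic continuation this holds for all $x'$.

\emph{Step 4: the limit $x_1\to+\infty$.} Let $x'$ be real with $s_2,\dots,s_n>0$, so that $\prod_{k\ge2}\Delta_k^{s_k}$ is continuous. As $s\to+\infty$, the probability measures proportional to $\Delta_1^s\,dv$ concentrate on $\{\Delta_1=1\}$.

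On this set, after multiplication by a unit scalar, $v_1=o_0+y$ with $y\in V_1$, $\norm y=1$ and $\ip yy=-a$. In the descriptions of Step 1 these $y$ form a sphere, on which the norm-preserving subgroup of $G'$ is transitive. If $y=o_1$, then $v_3,v_5,\dots$ are orthogonal to $o_0+o_1$ for both forms, so they lie in $V_2$. Then $(v_2,\dots,v_n)$ is an arbitrary element of $\cF_0'$. It follows that $\{\Delta_1=1\}$ is homogeneous under a compact group which preserves our measures. Hence they converge weakly to its invariant probability measure.

For $y=o_1$, the definition \eqref{eq:gram} gives $\Delta_{k+1}(v)=\Delta_k'(v_2,\dots,v_n)$. Also $s_{k+1}=s_k'$. Therefore
\[
 Z(x)\sim c_0\,x_1^{-\gamma}\,Z'(x').
\]
By Step 2, $R(x)$ tends to $2^{-\gamma}c_0R'(x')$. A polynomial with a finite limit is constant. So $R(x)=2^{-\gamma}c_0R'(x')$ for these $x'$, and hence for all $x'$. By induction $R$ is constant.
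\end{proof}

\subsection{The poles in the scalar case}

A meromorphic family of distributions has a well defined order along each affine hyperplane $H$. This order can be computed near a generic point of $H$, and on $\mathbf K$-finite test functions. Suppose that $z_k$ is not constant on $H$. Then Theorem \ref{thm:FE} and (a) show that
\begin{equation}\label{eq:transport}
 \operatorname{ord}_H\widetilde A=\operatorname{ord}_{w_kH}\widetilde A .
\end{equation}

\begin{theorem}\label{thm:scalar}
For all pairs in \eqref{eq:table}, the family $\widetilde A_x=A_x/L(x)$ is entire. Its zero set has codimension at least two and is contained in $\{E=0\}$.
\end{theorem}

\begin{proof}
Suppose that $\one_x$ is cyclic at a point $x^0$. Near $x^0$, every $\mathbf K$-finite vector is then a combination of vectors $\pi_x(D)\one_x$ with holomorphic coefficients. So Lemma \ref{lem:entire} shows that $\widetilde A$ has no pole along a hyperplane at whose generic points $\one_x$ is cyclic.

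By (c), only the $W$-translates of the hyperplanes $H=\{z_k=t\}$, $t\in\R$, remain. By \eqref{eq:transport} it suffices to treat these $H$ themselves. Indeed, we apply simple reflections one at a time, and stop when a hyperplane of this form is first reached.

Let $k<n$. If $t\ge0$, then (c) applies at the generic points of $H$. If $t<0$, we write
\[
 \widetilde A_x=e_k(-z_k)^{-1}\,\widetilde A_{w_kx}\circ\widetilde T_k .
\]
Here $e_k(-t)\ne0$, the operator $\widetilde T_k$ is entire, and $\widetilde A$ has no pole along $w_kH=\{z_k=-t\}$. So there is no pole along $H$.

Let $k=n$. By Lemma \ref{lem:orbit} and the {\L}ojasiewicz inequality, $\Delta_n\ge c_1(\Delta_1\cdots\Delta_{n-1})^M$ on $\cF_0$ for some $c_1,M>0$. The exponents $s_1,\dots,s_{n-1}$ are coordinates on $H$. Near a point of $H$ where their real parts are large, $K_x$ is therefore a bounded function. So there is no pole along $H$ in this case either, and $\widetilde A$ is entire.

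The restriction of $K_x$ to $\cO$ is entire and never zero. Hence $\widetilde A$ can vanish only at poles of $L$. By Theorem \ref{thm:Z} it can also vanish only at zeros of $E$. No polar hyperplane of $L$ is parallel to a zero hyperplane of $E$, so the zero set has codimension at least two.
\end{proof}

\subsection{The poles in the vector-valued case}

In this subsection $\F$ is commutative, so that we are in one of the first three rows of \eqref{eq:table}. The stabilizer $P\subset G\times G'$ of the base point of $Y$ has the Levi factor
\[
 (\F^\times)^n\times M_0,\qquad M_0=U(V_n)\times U(V_{n+1}).
\]
The factor $U(V_n)$ belongs to the group which acts on $v_{n-1}$, and $U(V_{n+1})$ to the group which acts on $v_n$. The group $S$ is embedded diagonally in $M_0$.

Let $\sigma$ be an irreducible representation of $M_0$. Let $\chi_k=\omega_k\abs{\cdot}^{x_k}$, where $\omega_k$ is a fixed character of $\F^\times/\R_{>0}$. The principal series $I(\chi,\sigma)$ consists of the smooth $\sigma$-valued functions on $G\times G'$ with
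\[
 \varphi(gp)=\prod_k\chi_k(t_k)^{-1}\abs{t_k}^{-\varrho_k}\,\sigma(m)^{-1}\varphi(g),
\]
where $p\in P$ has the Levi component $(t,m)$. An invariant functional which is non-zero on sections supported in $\cO$ requires a non-zero $S$-invariant functional $\ell$ on $\sigma$. We assume that $\ell$ exists. By the classical branching laws it is unique up to a scalar. We put
\[
 A_\chi(\varphi)=\int_{G'}\ell(\varphi(g))\,dg .
\]
This converges for $\re x\in\Omega+C$. For generic $x$ it spans the space of invariant functionals, by \cite{SZ}.

We put $\check\chi(y)=\chi(\bar y)^{-1}$ and $\abs{y}_\F=\abs y^d$. For $\chi=\omega\abs{\cdot}^x$, Tate's $L$-factor is
\begin{align*}
 L(s,\chi)&=\pi^{-\frac{s+x+j}2}\,\Gamma\big(\tfrac{s+x+j}2\big)
 &&(\F=\R,\ \omega=\operatorname{sgn}^j,\ j=0,1),\\
 L(s,\chi)&=2(2\pi)^{-s-\frac{x+\abs j}2}\,\Gamma\big(s+\tfrac{x+\abs j}2\big)
 &&(\F=\C,\ \omega(y)=(y/\abs y)^j).
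\end{align*}
It satisfies $L(s,\check\chi)=L(s,\chi^{-1})$. We define $L(\chi)$ by \eqref{eq:Lchi} and put $\widetilde A_\chi=A_\chi/L(\chi)$. For $k\le n-2$ the reflection $w_k$ interchanges $\chi_k$ and $\chi_{k+2}$, while $w_n$ replaces $\chi_n$ by $\check\chi_n$.

Let $D_k$ be the determinant of \eqref{eq:gram}, normalized by $D_k(u)=1$. We regard it as a function on $G\times G'$ through $v=gu$.

\begin{lem}\label{lem:kernel}
The kernel of $A_\chi$ is
\begin{equation}\label{eq:Kchi}
 K_\chi=\prod_{k<n}(\chi_k\check\chi_{k+1})(D_k)\abs{D_k}^{-\frac d2}\cdot\chi_n(D_n)\abs{D_n}^{-\varrho_n}\cdot\ell\circ\sigma(\mu^{-1},1).
\end{equation}
Here $\mu$ is a $U(V_n)$-valued function whose entries are real polynomials divided by a power of $\abs{D_n}^2$. It is invariant under right translation by the general linear groups of the two maximal isotropic subspaces, and $\mu(1)=1$.
\end{lem}

\begin{proof}
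Write an element $g$ over $\cO$ as $g=hp$, with $h\in G'$ and $p\in P$. Let $(t,m_1,m_2)$ be the Levi component of $p$. The kernel at $g$ is
\[
 \prod_k\chi_k(t_k)\abs{t_k}^{-\varrho_k}\;\ell\circ\sigma(m_1,m_2).
\]
We have $D_k=t_k\bar t_{k-1}t_{k-2}\cdots$, so $t_k=D_k/\bar D_{k-1}$ with $D_0=1$. This gives \eqref{eq:Kchi} with $\mu=m_1^{-1}m_2$.

Let $E_1$ and $E_2$ be the maximal isotropic subspaces containing $v_n$ and $v_{n-1}$. Taking orthogonal complements in $V$ or $V_1$ as appropriate, $g$ identifies $E_1^\perp/E_1$ with $V_{n+1}$ and $E_2^\perp/E_2$ with $V_n$.

Each class in $E_1^\perp/E_1$, and also the coset $(-1)^no_0+E_1$, contains a unique vector orthogonal to $v_{n-1},v_{n-3},\dots$, where $v_0$ is included if $n$ is odd. This vector is found by Cramer's rule, with denominator $D_n$. It defines a class in $E_2^\perp/E_2$. We obtain a linear map $V_{n+1}\oplus o_n\F\to V_n$, where $o_n$ corresponds to the second coset.

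For $g=1$ this map is the identity, since
\[
 (-1)^no_0+u_n+u_{n-2}+\dots\equiv o_n \bmod E_2 .
\]
By equivariance it equals $\mu$ in general. The stated properties of $\mu$ are clear from this description.
\end{proof}

Matrix coefficients of $\sigma$ are polynomials. So the lemma shows that $K_\chi$ is a polynomial function times the scalar kernel $K_{x-x^0}$, for a fixed $x^0$. By Theorem \ref{thm:scalar}, the family $A_\chi$ is meromorphic, and its poles lie on hyperplanes
\begin{equation}\label{eq:slopes}
 x_k+x_l=\text{const}\quad\text{or}\quad x_k-x_l=\text{const},\qquad k+l\text{ odd}.
\end{equation}

\begin{prop}\label{prop:FEvector}
For $k\le n-2$ there is a constant $c_k\ne0$, independent of $x$, such that
\[
 \widetilde A_{w_k\chi}\circ T_k=c_k\,\frac{L(0,\chi_k\chi_{k+2}^{-1})}{L(1,\chi_k^{-1}\chi_{k+2})}\,\widetilde A_\chi .
\]
Moreover, $\widetilde A_{w_n\chi}\circ T_n=c_n(x_n)\widetilde A_\chi$ with a non-zero meromorphic function $c_n$ of $x_n$ alone.
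\end{prop}

\begin{proof}
We argue as for \eqref{eq:J}. Let $k\le n-2$. In the integrand of $T_k$ we have $D_k=y$ and $D_{k+1}=\bar y-1$, and the other $D_j$ are $1$ or $-1$. By Lemma \ref{lem:kernel} we have $\mu=1$. Up to a sign, the factor $J_k$ is therefore
\[
 \int_\F\alpha(y)\beta(1-y)\,\frac{dy}{\abs y_\F\abs{1-y}_\F},
\]
where $\alpha=(\chi_k\check\chi_{k+1})^{-1}\abs{\cdot}_\F^{1/2}$ and $\beta=\chi_{k+2}\check\chi_{k+1}\abs{\cdot}_\F^{1/2}$.

This Beta integral equals $\Gamma_\F(\alpha)\Gamma_\F(\beta)/\Gamma_\F(\alpha\beta)$, where $\Gamma_\F(\alpha)$ is a non-zero constant times $L(0,\alpha)/L(1,\alpha^{-1})$, see \cite[Chapter 2]{GGP}. The product $\Gamma_\F(\alpha)\Gamma_\F(\beta)$ is a constant times $L(w_k\chi)/L(\chi)$. Since $\alpha\beta=\chi_k^{-1}\chi_{k+2}\abs{\cdot}_\F$, the first formula follows.

The operator $T_n$ is an integral of right translates by elements of $U(V_{n-1})$, where the Weyl group element is represented by $o_n\mapsto-o_n$. These elements do not move $u_1,\dots,u_{n-1}$, so they have $t_k=1$ for $k<n$. Hence $A_{w_n\chi}\circ T_n$ is the integral over $G'$ of a functional on $\sigma$ which depends on $x$ only through $x_n$. We may average this functional over $S$, and it becomes $c_n(x_n)\ell$. The function $c_n$ is meromorphic because both families are, and it is non-zero by (a). Finally $L(w_n\chi)=L(\chi)$.
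\end{proof}

\begin{theorem}\label{thm:vector}
Let $(G,G')$ be one of the first three pairs in \eqref{eq:table}. For all $\omega_1,\dots,\omega_n$, and all $\sigma$ with a non-zero $S$-invariant functional, the family $\widetilde A_\chi=A_\chi/L(\chi)$ is entire in $x\in\C^n$. Its zero set has codimension at least two. Thus the polar divisor of $A_\chi$ is exactly that of $L(\chi)$.
\end{theorem}

\begin{proof}
The restriction of $K_\chi$ to $\cO$ is entire and never zero, and the poles of $L(\chi)$ are of the form \eqref{eq:slopes}. So it suffices to show that $\widetilde A_\chi$ has order zero along every hyperplane $H$ of this form. We do so for all $\omega$ simultaneously.

No $z_k$ is constant on such a hyperplane. By Proposition \ref{prop:FEvector} and (a), the order is therefore unchanged by $w_1,\dots,w_{n-2}$ and $w_n$. These reflections generate all permutations of $\lambda$ and of $\nu$, and all sign changes of one of them. So we may assume that $H$ is given by $x_1-x_2=\text{const}$, that is, by $s_1=\text{const}$.

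Put $\alpha=\chi_1\check\chi_2$, and take a point of $H$ where $\re s_2,\dots,\re s_n$ are large. There all factors of $L(\chi)$ other than $L(\frac12,\alpha)$ are finite and non-zero. By Lemma \ref{lem:kernel},
\[
 K_\chi=\alpha(D_1)\abs{D_1}^{-\frac d2}\cdot Q ,
\]
where $Q$ does not depend on $s_1$ and is holomorphic in $s_2,\dots,s_n$. The function $Q$ has as many continuous derivatives as we wish. It is smooth and non-zero where $D_2\cdots D_n\ne0$.

The function $D_1$ is a multiple of $\ip{o_0}{v_1}$. It is a submersion to $\F$, because $o_0$ is not isotropic. By Tate's local theory, the distribution $\alpha(y)\abs y^{-d/2}/L(\frac12,\alpha)$ on $\F$ is entire, of locally bounded order, and non-zero on every neighbourhood of $0$. Hence $\widetilde A_\chi$ is holomorphic at our point.

It is also non-zero there, provided that some frame has $D_1=0$ and $D_2\cdots D_n\ne0$. For $n\ge3$, such a frame is obtained from $u$ by interchanging $u_1$ and $u_3$. For $n=2$ we take $(o_1-o_2,u_2)$.
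\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The conformal kernels}

\begin{example}
Let $G=O(m+1,1)$, so that $n=2$. In the non-compact picture, $\Delta_1$ and $\Delta_2$ are multiples of $\abs{y_m}$ and $\abs y^2$ for $y\in\R^m$. The scalar kernels of \cite{FOS} are
\[
 K^+_{\lambda,\nu}=\abs{y_m}^{\lambda+\nu-m}\abs y^{-2\nu},\qquad
 K^-_{\lambda,\nu}=\operatorname{sgn}(y_m)K^+_{\lambda,\nu}.
\]
They correspond to $x=(\lambda-\frac m2,\frac{m-1}2-\nu)$, with $\omega_2$ trivial and $\omega_1$ trivial or the sign character. Up to powers of $\pi$, the factor \eqref{eq:Lchi} becomes
\begin{align*}
 L^+(\lambda,\nu)&=\Gamma\big(\tfrac{\lambda+\nu-m+1}2\big)\Gamma\big(\tfrac{\lambda-\nu}2\big),\\
 L^-(\lambda,\nu)&=\Gamma\big(\tfrac{\lambda+\nu-m+2}2\big)\Gamma\big(\tfrac{\lambda-\nu+1}2\big).
\end{align*}
These are the normalizations of Kobayashi and Speh. The quotient
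\[
 \frac{L^-(\lambda,\nu)}{L^+(\lambda-1,\nu)}=-\tfrac14(\lambda+\nu-m)(\nu-\lambda+1)
\]
is, up to the constant, the Bernstein--Sato polynomial of \cite{FOS}. Kernels on differential forms arise from exterior powers $\sigma$.
\end{example}

\subsection{Periods of spherical functions}

Let $\phi_\lambda$ and $\phi'_\nu$ be the spherical functions of $G$ and $G'$. Combining \eqref{eq:unfold} with Theorem \ref{thm:Z} gives the following formula.

\begin{corollary}\label{cor:II}
For all pairs in \eqref{eq:table} and purely imaginary $\lambda,\nu$,
\[
 \int_{G'}\phi_\lambda(g)\phi'_\nu(g)\,dg
 =\frac{E(x)E(-x)}{L(\varrho)^2E(\varrho)^2}\prod_{i,j}\Gamma\Big(\frac d4+\frac{\pm\lambda_i\pm\nu_j}2\Big).
\]
Here the Haar measure is that of Proposition \ref{prop:conv}, and the product is over all four choices of signs.
\end{corollary}

\begin{remark}
The left side is the local period of Ichino and Ikeda \cite{II} for the spherical vectors of two tempered principal series $\pi$ and $\pi'$. For the split orthogonal pairs we have $d=1$, $d_0=0$ and $\kappa=\frac12$. By the duplication formula, the right side is then a constant times
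\[
 \frac{L(\frac12,\pi\times\pi')}{L(1,\pi,\operatorname{Ad})\,L(1,\pi',\operatorname{Ad})},
\]
as at an unramified finite place.
\end{remark}

\begin{remark}
There is an independent check when $n$ is even. By the spherical inversion formula on $G'$, the integral of the right side against the Plancherel measure in $\nu$ must be independent of $\lambda$. In the variables $\nu_j/2$ this is Gustafson's Mellin--Barnes integral of type $C$ \cite{Gu}, with the parameters
\[
 \tfrac d4+\tfrac{\lambda_i}2,\qquad \tfrac d4-\tfrac{\lambda_i}2,\qquad
 \tfrac{\kappa+1}2-\tfrac d4,\qquad \tfrac{\kappa+d_0}2-\tfrac d4 .
\]
Its value is a constant times the product of $\Gamma(\alpha+\beta)$ over all pairs of parameters $\alpha,\beta$. This cancels exactly the factors of $E(x)E(-x)$ which depend on $\lambda$.
\end{remark}

\subsection{General linear groups}

For $g\in GL(m+1,\F)$ let $D_{2j-1}(g)$ be the minor formed by the first $j$ rows and the first $j$ columns. Let $D_{2j}(g)$ be the minor formed by the rows $2,\dots,j+1$ and the first $j$ columns. Up to a character of the determinant, the kernel for the pair $(GL(m+1,\F),GL(m,\F))$ is
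\[
 K^{GL}_\chi=\prod_{k=1}^{2m}(\chi_k\chi_{k+1}^{-1})(D_k)\abs{D_k}^{-\frac d2}.
\]
For $\F=\HH$ we take $\chi_k=\abs{\cdot}^{x_k}$ and put $L(\frac12,\abs{\cdot}^z)=\Gamma(\frac z2+1)$.

\begin{corollary}\label{cor:GL}
For $\F=\R,\C,\HH$ the family
\[
 K^{GL}_\chi\Big/\prod_{\substack{k<l\le2m+1\\ k+l\text{ odd}}}L(\tfrac12,\chi_k\chi_l^{-1})
\]
is entire, and its zero set has codimension at least two.
\end{corollary}

For $\F=\R$ this is Theorem A of \cite{DF}.

\begin{proof}
Take the first, second or fourth row of \eqref{eq:table} with $n=N-1=2m+1$ and trivial $\sigma$. The matrix \eqref{eq:gram} for $k=n$ defines a map $\{\Delta_n\ne0\}\to GL(m+1,\F)$. It is a surjective submersion, as one sees by changing the basis $v_1,v_3,\dots,v_n$. On $\{\Delta_n\ne0\}$, the kernel $K_\chi$ is the pull-back of $K^{GL}_\chi$ times a smooth function without zeros.

Adding a multiple of $(1,\dots,1)$ to $x$ changes only $s_n$, so it does not change $K^{GL}_\chi$. In this way we can make all the factors $L(\frac12,\chi_k\chi_l)$ finite and non-zero. Theorems \ref{thm:scalar} and \ref{thm:vector} now give the holomorphy.

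Suppose that the normalized family vanishes on a hypersurface. This must be a union of hyperplanes $x_k-x_l=\text{const}$; let $H$ be one of them. For $x\in H$ the distribution $\widetilde A_\chi$ is supported in $\{\Delta_n=0\}$. On a small open subset of $H$ its order is bounded, so it is annihilated by $\Delta_n^{2M}$ for some $M$. But multiplication by $\Delta_n^{2M}$ adds $2M(1,\dots,1)$ to $x$ in $K_\chi$, and this translation preserves $H$. Hence $\widetilde A_\chi$ vanishes on an open subset of $H$, which contradicts the same two theorems.
\end{proof}

\end{document}
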